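\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DM}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tilting Subvarieties of the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every local complete intersection in a $p$-adic polydisc is uniformly approximated, through tilting, by subvarieties of the same dimension in characteristic $p$. For a smooth subvariety, the approximation admits a motivic transfer. Hence the motive of any smooth $p$-adic affinoid is a direct summand of the motive of a smooth affinoid of the same dimension in characteristic $p$.
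\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper solves the affinoid form of Scholze's approximation problem for all smooth subvarieties, and more generally for all local complete intersections. The problem asks for a variety in characteristic $p$ that has the same dimension as a given $p$-adic variety and stays close to it after tilting. Such a variety carries theorems from equal to mixed characteristic. Constructing it is the step in Scholze's work on the weight-monodromy conjecture that requires a global complete intersection.

To state the problem, fix a complete algebraically closed extension $C$ of $\mathbb{Q}_p$, with tilt $C^\flat$ and multiplicative map $\sharp\colon C^\flat\to C$. Let $\B^N$ and $\B^N_\flat$ be the closed unit polydiscs over $C$ and $C^\flat$. Their points are related by
\[
\pi\colon \B^N_\flat(C^\flat)\to \B^N(C),\qquad
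(z_1,\dots,z_N)\mapsto (z_1^\sharp,\dots,z_N^\sharp).
\]
Since $\sharp$ is not additive, the preimage of a subvariety $X\subset\B^N$ is usually not analytic. Scholze's approximation lemma \cite[Lemma~6.5]{Sch12} replaces one equation of $X$ by an equation over $C^\flat$, but it does not preserve relations between equations. If there are more equations than the codimension, the new equations can therefore have too few common zeros. Our first theorem shows that a local bound on the number of equations is enough. Distances are taken in the maximum norm.

\begin{thm}[The approximation theorem, Thm.~\ref{thm:main}]\label{thm:intro1}
Let $X\subset \B^N$ be a closed analytic subspace that is a local complete intersection of pure dimension $d$. For every $\varepsilon>0$, there is a closed analytic subspace $Z\subset\B^N_\flat$ of pure dimension $d$ such that the Hausdorff distance between $\pi(Z(C^\flat))$ and $X(C)$ is at most $\varepsilon$.
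\end{thm}

\begin{rmk}
After rescaling, the theorem applies to every bounded part of the affine chart of a smooth projective variety. It gives no control near the hyperplane at infinity. We do not settle the projective form of the problem, and we claim no new case of the global weight-monodromy conjecture.
\end{rmk}

\paragraph{Proof strategy.}
The obstruction to using few equations is the normal bundle of $X$, and we remove it by two reductions. In \S~\ref{sec:split}, we pass to a finite cover $W\to X$ whose virtual cotangent bundle is a combination of line bundles. In \S~\ref{sec:toric}, we use these line bundles to embed $W$ in a product of a polydisc and spaces of matrices of rank at most one. This ambient space is toric, so it can be tilted. When the matrices are large, $W$ is open and closed in the zero locus of the expected number of sections of line bundles.

In \S~\ref{sec:tilt}, we tilt these sections. Unlike hypersurfaces in projective space, they are not guaranteed to have a common zero. We find a common zero near each point of $W$ by showing that, on a transversal slice, they define a finite map onto a polydisc.

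\paragraph{Smooth subvarieties.}
For applications, one wants the approximation to retain the cohomology of $X$. When $X$ is smooth, this holds already for motives. Let $\DM(-)$ denote Scholze's category of Berkovich motives \cite{Sch24} with rational coefficients, and let $h(-)$ denote the cohomological motive. By tilting, rigid spaces over $C$ and over $C^\flat$ both define arc-sheaves over $C$, and $\DM(C)=\DM(C^\flat)$.

\begin{thm}[The motivic transfer, Thm.~\ref{thm:transfer}]\label{thm:intro2}
Suppose that $X$ is smooth. Then $Z$ can be chosen as the image of a finite map $s\colon Z'\to\B^N_\flat$, where $Z'$ is a smooth affinoid of pure dimension $d$ with a morphism of arc-sheaves $\gamma\colon Z'\to X$ such that:
\begin{enumerate}
\item $\|\gamma(z)-\pi(s(z))\|\le\varepsilon$ for all $z\in Z'(C^\flat)$;
\item the unit $\one_X\to\gamma_*\one_{Z'}$ has a retraction in $\DM(X)$.
\end{enumerate}
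In particular, $h(X)$ is a direct summand of $h(Z')$.
\end{thm}

The proof, given in \S~\ref{sec:smooth}, joins the old equations to the new ones by a linear homotopy and compares Thom spaces.

\paragraph{Historical context.}
Scholze approximates set-theoretic complete intersections in smooth projective toric varieties \cite[Cor.~8.8]{Sch12}, and raises the general problem in \cite{Sch13}. Wear \cite{Wear} treats complete intersections in abelian varieties. Vezzani \cite{Vez} proves that the categories of rigid motives over $C$ and $C^\flat$ are equivalent, and Binda, Kato and Vezzani \cite{BKV} combine this with Scholze's approximation to treat $p$-adic cohomology. The equivalence alone does not place the tilt of a smooth affinoid inside the motive of a single affinoid of the same dimension.

The closest earlier work on affinoids is that of Hansen and Zavyalov \cite{HZ}, who study nearby cycles by tilting. They work with affinoids that admit an \'etale map to a polydisc, which forces the tangent bundle to be trivial. Our theorems put no condition on the tangent or normal bundle. The two reductions combine classical ideas: the splitting principle, Jouanolou's device of rank one projectors, and Bass's cancellation theorem.

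\section{Preliminaries}

\subsection{Notations and conventions}

The map $\sharp$ is surjective and preserves absolute values. It identifies the residue fields of $C^\flat$ and $C$, which we denote by $k$. Affinoids are of finite type, and points are classical unless we say otherwise. Neighbourhoods are taken in the adic topology. A \emph{Weierstrass domain} is defined by finitely many inequalities $|b|\le\delta$, and all radii lie in $|C^\times|$. Every neighbourhood of a closed subspace $V(b_1,\dots,b_l)$ of an affinoid contains a domain $\{|b_1|,\dots,|b_l|\le\delta\}$. An affinoid is \emph{lci} if its local rings are complete intersections.

\subsection{Finite and \'etale maps}

We use the following criterion over both $C$ and $C^\flat$. Let $\varphi\colon Y\to\B^e$ be a morphism of affinoids. Call a power-bounded function $b$ on $Y$ \emph{residually integral over $\varphi$} if there is a monic polynomial over $k[T_1,\dots,T_e]$ that the residue of $(\varphi(y),b(y))$ satisfies for every point $y$.

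\begin{prop}[{\cite[\S\S~6.3.2--6.3.5]{BGR}}]\label{prop:finite}
If $\varphi$ is finite, then every power-bounded function is residually integral over $\varphi$. Conversely, $\varphi$ is finite if $\OO(Y)$ is a quotient of a Tate algebra whose variables map to functions that are residually integral over $\varphi$. \qed
\end{prop}

A closed subspace is the limit of its Weierstrass neighbourhoods. The continuity of the \'etale site thus gives the next statement.

\begin{prop}[{\cite[\S~2.4]{Hub}, \cite[Prop.~11.23]{Sch17}}]\label{prop:sections}
Let $Y'\to Y$ be a quasi-compact, separated, \'etale morphism to an affinoid. A section over a closed subspace $W\subset Y$ extends to a neighbourhood of $W$, and the extension is an open immersion. \qed
\end{prop}

\subsection{Homogeneous approximation}

Let $v$ be a finite list of variables, each with a degree in $\mathbb{Z}^r$. A convergent series in $v$, or in the $p$-power roots of $v$, is \emph{homogeneous} if all its monomials have the same degree. We need a multigraded form of \cite[Lemma~6.5]{Sch12}. The proof follows the Witt vector argument of Kedlaya and Liu \cite[\S\S~3.3, 3.6]{KL}.

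\begin{lem}\label{lem:approx}
Let $f\in\OO_C\langle v\rangle$ be homogeneous of degree $a$, and let $\delta>0$. There is a polynomial $g\in\OO_{C^\flat}[v^{1/p^\infty}]$, homogeneous of degree $a$, such that
\begin{equation}\label{eq:approx}
|f(z^\sharp)-g(z)^\sharp|\le |p|\max(|f(z^\sharp)|,\delta)
\end{equation}
at every point $z$ of the unit polydisc with values in a complete algebraically closed extension of $C^\flat$. The inequality persists under sufficiently small changes of $g$ in the Gauss norm.
\end{lem}

\begin{proof}
Put $R=\OO_{C^\flat}\langle v^{1/p^\infty}\rangle$, and let $\theta\colon W(R)\to\OO_C\langle v^{1/p^\infty}\rangle$ be Fontaine's map. Let $\mathcal{W}$ consist of the Witt vectors $\xi=\sum_n[b_n]p^n$ whose digits $b_n$ are all homogeneous of degree $a$. The digits of a sum are perfected polynomials, homogeneous of degree one, in the digits of the summands. Hence $\mathcal{W}$ is closed under addition, and $\|\xi\|_z:=\sup_n|b_n(z)|$ satisfies the ultrametric inequality.

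The map $\sharp$ preserves homogeneity. Successive approximation modulo $p$ therefore gives $\xi_0\in\mathcal{W}$ with $\theta(\xi_0)=f$. Choose $p^\flat$ with $(p^\flat)^\sharp=p$, and define recursively
\[
\xi_n=[g_n]+p\zeta_n,\qquad \xi_{n+1}=[g_n]+[p^\flat]\zeta_n .
\]
All the $\xi_n$ lie in $\mathcal{W}$ and map to $f$. It follows that
\[
|f(z^\sharp)-g_n(z)^\sharp|\le|p|\,\|\xi_n\|_z,
\qquad
\|\xi_{n+1}\|_z\le\max(|f(z^\sharp)|,|p|\,\|\xi_n\|_z).
\]
By induction, $\|\xi_n\|_z\le\max(|f(z^\sharp)|,|p|^n)$, so $g_n$ satisfies \eqref{eq:approx} for large $n$. The last assertion holds because $\sharp$ is uniformly continuous on integral elements. It allows us to truncate $g_n$ to a polynomial.
\end{proof}

\subsection{Motives}\label{sec:motives}

This subsection is used only in \S~\ref{sec:smooth}. For a morphism of arc-sheaves $a\colon Y\to S$ and a subsheaf $Y_0\subset Y$, put
\[
h_S(Y)=a_*\one,\qquad h_S(Y,Y_0)=\operatorname{fib}\bigl(h_S(Y)\to h_S(Y_0)\bigr).
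\]
We recall the properties of $\DM$ that we need from \cite{Sch24}. Here $S$ is an affinoid over $C$.
\begin{enumerate}
\item[(M1)] Motives satisfy arc-descent and are invariant under products with $\B^1$.
\item[(M2)] If $i$ is a closed immersion with open complement $j$, then the fibre of $\one\to j_*\one$ is $i_*i^!\one$.
\item[(M3)] Isomorphisms in $\DM(S)$ are detected at geometric points. If $a\colon Y\to S$ is a sequential limit of finite maps, then $a_*\one$ commutes with base change. At a geometric point, it is $\one$ tensored with the space of locally constant $\mathbb{Q}$-valued functions on the fibre.
\item[(M4)] The inclusion $(\B^c,\{\max_i|T_i|=1\})\subset(\mathbb{A}^c,\mathbb{A}^c\setminus 0)$ of pairs over $S$ induces an isomorphism on $h_S$, and both sides are the invertible motive $\one(-c)[-2c]$.
\end{enumerate}

\begin{lem}\label{lem:average}
Let $\cdots\to Y_2\to Y_1\to S$ be a tower of affinoids with compatible actions of a surjective system of finite groups $G_e$, such that $S=Y_e/G_e$. Then $\one\to h_S(\varprojlim Y_e)$ has a retraction.
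\end{lem}

\begin{proof}
Each geometric fibre of $Y_e\to S$ is a single orbit. By (M3), the maps
\[
\one\to h_S(Y_e)^{G_e},\qquad \varinjlim h_S(Y_e)\to h_S(\varprojlim Y_e)
\]
are isomorphisms. Averaging over $G_e$ gives retractions $h_S(Y_e)\to\one$ that are compatible with the transition maps. They extend to the sequential colimit.
\end{proof}

\section{First reduction: to a split affinoid}\label{sec:split}

Let $W$ be an lci affinoid. A closed immersion of $W$ into a smooth rigid space $Y$, with ideal $J$, is regular. The class
\[
\kappa(W)=[\Omega_Y|_W]-[J/J^2]\in K_0(\OO(W))
\]
does not depend on the immersion, as one sees by comparing two immersions with their product.

\begin{defn}
We call $W$ \emph{split} if $\kappa(W)$ is a $\mathbb{Z}$-linear combination of classes of line bundles.
\end{defn}

\begin{prop}\label{prop:cover}
Let $X$ be an lci affinoid over $C$ of pure dimension $d$. There is a finite, flat, surjective map $\nu\colon W\to X$, where $W$ is a split lci affinoid of pure dimension $d$. If $X$ is smooth, then $W$ can be chosen smooth.
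\end{prop}

\begin{proof}
Write $\kappa(X)=[E]-[\OO^n]$, with $E$ projective. Let $F$ be the bundle of complete flags of $E$ over $\operatorname{Spec}\OO(X)$. Denote its relative dimension by $e$, and choose a relatively very ample bundle $\OO(1)$.

We use the theorem of Gabber, Liu and Lorenzini \cite[Thm.~5.1]{GLL}: for any closed subscheme $F'\subset F$, some positive power of $\OO(1)$ has a section that vanishes identically on no positive-dimensional component of a fibre of $F'$. Applying it $e$ times gives sections of $\OO(n_1),\dots,\OO(n_e)$ whose zero scheme $W$ has finite non-empty fibres. The fibres of $F$ are smooth, so these sections form a regular sequence on each of them. Hence $W$ is finite, flat and surjective over $X$, and regularly immersed in $F$. In particular, $W$ is lci of pure dimension $d$.

Choose immersions $W\subset F\subset X\times\mathbb{P}^M\subset\B^N\times\mathbb{P}^M$. Their conormal sequences give
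\[
\kappa(W)=[E|_W]-[\OO^n]+[\Omega_{F/X}|_W]-\sum_{l}[\OO(-n_l)|_W].
\]
On $F$, both $E$ and $\Omega_{F/X}$ are successive extensions of line bundles. So $W$ is split.

If $X$ is smooth, then by Elkik's algebraization theorem it is an affinoid domain in the analytification of a smooth quasi-projective variety $U$ of pure dimension $d$ (\cite[Th.~7]{Elk}, \cite[Thm.~3.1.3]{Tem}). We run the construction over $U$, with $E=\Omega_U$. General hypersurfaces of sufficiently large degree lower the dimension of every fibre \cite[Lemma~3.1]{KV}, and their intersection is smooth by Bertini's theorem. We let $W$ be the part of this intersection lying over $X$.
\end{proof}

\section{Second reduction: to a toric complete intersection}\label{sec:toric}

From now on, $X\subset\B^N$ is a non-empty closed lci subspace of pure dimension $d$, and $W$ is as in Prop.~\ref{prop:cover}. Write $s\colon W\to\B^N$ for the resulting finite map. We also fix a finite map $t\colon W\to\B^d$, by Noether normalization. It is flat, because $W$ is Cohen--Macaulay of pure dimension $d$.

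\subsection{The ambient space}

\begin{const}\label{const:A}
Given $r,m\ge1$, let $v$ be the list of variables
\[
s_1,\dots,s_N,\quad t_1,\dots,t_d,\quad x_{j\alpha},\ y_{j\alpha}\qquad(1\le j\le r,\ 1\le\alpha\le m).
\]
Give $s$ and $t$ degree $0$, give $x_{j\alpha}$ the degree $e_j\in\mathbb{Z}^r$, and give $y_{j\alpha}$ the degree $-e_j$. The degree zero part of $C\langle v\rangle$ is the algebra of an affinoid $A$. It is generated by $s$, $t$ and the entries $M_j^{\alpha\beta}=x_{j\alpha}y_{j\beta}$ of $r$ matrices $M_j$. We call these generators the \emph{coordinates} $u_1,\dots,u_n$, and use them to measure distances.

A point of $A$ is a tuple $(s,t,M_1,\dots,M_r)$ with integral entries, in which each $M_j$ has rank at most one. Such a matrix is the product of an integral column and an integral row. So every point of $A$ lifts to the unit polydisc in the variables $v$.
\end{const}

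The locus $A^\circ$ where all the $M_j$ are non-zero is smooth of pure dimension $N+d+r(2m-1)$. On it, the $x_{j\alpha}$ generate a line bundle $\LL_j$, and the $y_{j\alpha}$ generate its inverse. The Euler sequence gives
\begin{equation}\label{eq:euler}
[\Omega_{A^\circ}]=(N+d-r)[\OO]+m\sum_j\bigl([\LL_j]+[\LL_j^{-1}]\bigr).
\end{equation}
The same construction over $C^\flat$ gives an affinoid $A_\flat$. Applying $\sharp$ to the coordinates defines a surjection $\pi\colon A_\flat(C^\flat)\to A(C)$.

\begin{lem}\label{lem:weierstrass}
The preimage under $\pi$ of a Weierstrass domain in $A$ is a Weierstrass domain in $A_\flat$.
\end{lem}

\begin{proof}
Consider $\{|f|\le\delta\}$, with $f$ scaled to have integral coefficients. Lemma~\ref{lem:approx} gives a polynomial $g$ of degree zero in $v^{1/q}$, for some power $q$ of $p$. By \eqref{eq:approx}, the preimage is $\{|g^q|\le\delta^q\}$.
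\end{proof}

\subsection{The equations}

\begin{prop}\label{prop:equations}
For suitable $r$ and $m$, the map $(s,t)$ extends to a closed immersion $W\to A$ with the following properties. Let $J$ be its ideal, and put $c=\dim A-d$.
\begin{enumerate}
\item There is $\eta\in\OO_C\setminus\{0\}$ such that every $M_j$ has trace $\eta$ on $W$. In particular, $W\subset A^\circ$.
\item There are $f_1,\dots,f_c\in\OO_C\langle v\rangle$, with $f_i$ homogeneous of some degree $e_{j(i)}$, that vanish on $W$ and induce an isomorphism
\[
\bigoplus_{i=1}^c\LL_{j(i)}^{-1}|_W\xrightarrow{\sim}J/J^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\kappa(W)=\sum_{j=1}^r n_j[L_j]$. We may assume that $L_1=\OO$ and that the list of line bundles $L_j$ is closed under inverses. Since $W$ is affinoid, there are sections $x_{j\alpha}$ of $L_j$ and $y_{j\alpha}$ of $L_j^{-1}$ with $\sum_\alpha x_{j\alpha}y_{j\alpha}=1$. For $j=1$, take $x_{11}=y_{11}=1$ and $x_{1\alpha}=0$ for $\alpha>1$, and let the $y_{1\alpha}$ generate $\OO(W)$ as a module over $C\langle s\rangle$. Multiply all the $y_{j\alpha}$ by a small constant $\eta$, so that the products $x_{j\alpha}y_{j\beta}$ become power-bounded. This defines a closed immersion that satisfies (1), with $\LL_j|_W=L_j$.

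We can increase $m$ by appending zero sections. By \eqref{eq:euler},
\[
[J/J^2]=(N+d-r)[\OO]+m\sum_j\bigl([L_j]+[L_j^{-1}]\bigr)-\sum_j n_j[L_j].
\]
For large $m$, this is the class of a direct sum $\bigoplus_{i=1}^cL_{j(i)}^{-1}$, and $c>d$. Over a Noetherian ring of dimension $d$, stably isomorphic projective modules of rank greater than $d$ are isomorphic \cite[Ch.~IV, \S~3]{Bass}. Hence $J/J^2$ is isomorphic to this direct sum.

The inclusion of the $i$th summand is an element of $(J/J^2)\otimes L_{j(i)}$. Write it as $\sum_\alpha b_{i\alpha}\otimes x_{j(i)\alpha}$, with $b_{i\alpha}\in J$. We take $f_i=\sum_\alpha b_{i\alpha}x_{j(i)\alpha}$, scaled to have integral coefficients.
\end{proof}

\subsection{Tubes}

Consider the functions $h_{i\beta}=y_{j(i)\beta}f_i$ on $A$, and let $\mathfrak{a}$ be the ideal that they generate. We have $J=\mathfrak{a}+J^2$, so $J/\mathfrak{a}$ is generated by an idempotent. Thus there is $\omega\in J$ with $J=\mathfrak{a}+(\omega)$ and $\omega^2-\omega\in\mathfrak{a}$. Put
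\[
A_\delta=\{|h_{i\beta}|\le\delta\text{ for all }i,\beta\},\qquad
T_\delta=A_\delta\cap\{|\omega|\le|p|\}.
\]
Each element of $\mathfrak{a}$ is $O(\delta)$ on $A_\delta$. For small $\delta$, it follows that
\begin{equation}\label{eq:decomp}
A_\delta=T_\delta\sqcup\bigl(A_\delta\cap\{|\omega-1|\le|p|\}\bigr).
\end{equation}
On $T_\delta$ we have $|\omega|=|\omega^2-\omega|$, so each element of $J$ is $O(\delta)$ there. In particular, the $T_\delta$ form a basis of neighbourhoods of $W$.

\begin{lem}\label{lem:tube}
Let $\varepsilon>0$. If $\delta$ is sufficiently small, then every point $z$ of $T_\delta$ lies within distance $\varepsilon$ of a point $w$ of $W$ with $t(w)=t(z)$.
\end{lem}

\begin{proof}
The $C\langle t\rangle$-module $\OO(W)$ is projective, say of rank $e$. Let $\ell=\sum_l a_lu_l$, with indeterminate coefficients $a_l$, and let $\chi$ be the characteristic polynomial of multiplication by $\ell$. By the Cayley--Hamilton theorem, $\chi(\ell)\in\OO(A)[a_1,\dots,a_n]$ has coefficients in $J$. There is therefore a constant $K$ such that
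\[
\prod_{w}|\ell(z)-\ell(w)|\le K\delta
\qquad\text{for all }z\in T_\delta(C)\text{ and }a\in\OO_C^n .
\]
The product runs over the $e$ points of $W$ above $t(z)$, counted with multiplicity. Since $k$ is infinite, we can choose $a$ so that each factor equals $\|z-w\|$. Then some factor is at most $(K\delta)^{1/e}$.
\end{proof}

\section{The tilted complete intersection}\label{sec:tilt}

Fix a radius $\varepsilon<|\eta|$, and let $\delta$ be small enough for \eqref{eq:decomp} and Lemma~\ref{lem:tube}.

\begin{const}\label{const:Z}
Apply Lemma~\ref{lem:approx} to each $f_i$. We obtain homogeneous polynomials $g_i$ in $v^{1/q}$, for some power $q$ of $p$. Let $A'$ be the affinoid over $C^\flat$ built as in Construction~\ref{const:A} from the variables $v^{1/q}$. Its algebra is generated by the $u_l^{1/q}$, and $A'\to A_\flat$ is a finite universal homeomorphism. We keep the notation $\pi$ for the composite $A'(C^\flat)\to A(C)$.

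The functions $H_{i\beta}=y_{j(i)\beta}g_i$ on $A'$ satisfy
\begin{equation}\label{eq:H}
|h_{i\beta}(\pi z)-H_{i\beta}(z)^\sharp|\le|p|\max(|h_{i\beta}(\pi z)|,\delta).
\end{equation}
To see this, lift $z$ to the polydisc and multiply \eqref{eq:approx} by $|y_{j(i)\beta}|\le1$. Consequently,
\[
\pi^{-1}(A_\delta)=\{|H_{i\beta}|\le\delta\text{ for all }i,\beta\}.
\]
By \eqref{eq:decomp} and Lemma~\ref{lem:weierstrass}, this affinoid is the disjoint union of two affinoid subdomains, one of which is $T'=\pi^{-1}(T_\delta)$. Define
\[
Z'=T'\cap V(H_{i\beta}: i,\beta).
\]
\end{const}

The subspace $Z'$ is a union of connected components of $V(H_{i\beta}:i,\beta)$, so it is closed in $A'$. Similarly, $\OO(T')$ is a quotient of a Tate algebra whose variables map to
\begin{equation}\label{eq:generators}
u_l^{1/q}\quad\text{and}\quad H_{i\beta}/\varpi,
\end{equation}
where $\varpi\in C^\flat$ has absolute value $\delta$. On $T_\delta$, each $M_j$ has an entry of absolute value at least $|\eta|$. The same then holds on $T'$. Hence $T'$ is smooth of pure dimension $d+c$, and $Z'$ is the zero scheme in $T'$ of the $c$ sections $g_i$ of line bundles.

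\begin{prop}\label{prop:Zfinite}
The maps $s\colon Z'\to\B^N_\flat$ and $t\colon Z'\to\B^d_\flat$ are finite, and every irreducible component of $Z'$ has dimension $d$.
\end{prop}

\begin{proof}
For a point $z$ of $Z'$, the coordinates $u_l$ have the same residues at $z$ and at $\pi z$. By Lemma~\ref{lem:tube}, and since $\varepsilon<1$, these are also their residues at some point of $W$. On $W$, the $u_l$ are residually integral over $s$ and over $t$, by Prop.~\ref{prop:finite}. The same equations therefore hold on $Z'$, and the $u_l^{1/q}$ are residually integral as well. They generate $\OO(Z')$, so both maps are finite by Prop.~\ref{prop:finite}.

Finiteness of $t$ gives $\dim Z'\le d$. Every component has dimension at least $d$, because $Z'$ is locally defined by $c$ equations in $T'$.
\end{proof}

We have not yet shown that $Z'$ has any points. The next proposition supplies them.

\begin{prop}\label{prop:dense}
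For every point $w$ of $W$, there is a point $z$ of $Z'$ with $\|\pi z-w\|\le\varepsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: the slice.}
Choose a point $w'$ of $T'$ with $\pi w'=w$, and let $\Sigma\subset T'$ be the closed subspace where $t=t(w')$. By Lemma~\ref{lem:tube}, $\pi(\Sigma)$ is covered by the closed balls of radius $\varepsilon$ around the finitely many points of $W$ above $t(w)$. Any two of these balls are equal or disjoint. By Lemma~\ref{lem:weierstrass}, their preimages partition $\Sigma$ into finitely many affinoid subdomains.

Let $S$ be the subdomain belonging to the ball around $w$. It contains $w'$ and is a union of connected components of $\Sigma$. Thus $\dim S\ge c$, and $\OO(S)$ is generated by the functions \eqref{eq:generators}.

\emph{Step 2: the finite map.}
For each $j$, choose an entry $M_j^{\alpha_j\beta_j}$ whose absolute value at $w$ is maximal. This absolute value is at least $|\eta|>\varepsilon$. On the ball around $w$, the ratios
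\[
y_{j\beta}/y_{j\beta_j}=M_j^{\alpha_j\beta}/M_j^{\alpha_j\beta_j}
\]
are therefore integral, with constant residues. Since $\sharp$ is multiplicative, the corresponding ratios on $S$ are integral with constant residues too. Define
\[
\varphi\colon S\to\B^c_\flat,\qquad \varphi_i=H_{i\beta_{j(i)}}/\varpi .
\]
On $S$, the residue of $H_{i\beta}/\varpi$ is a constant multiple of the residue of $\varphi_i$. The residues of the $u_l^{1/q}$ are constant. By Prop.~\ref{prop:finite}, $\varphi$ is finite.

Since $\dim S\ge c$, the map $\varphi$ is surjective. Any point of $\varphi^{-1}(0)$ is a zero of all the $H_{i\beta}$, and so lies in $S\cap Z'$.
\end{proof}

\subsection{Proof of the approximation theorem}

\begin{thm}[The approximation theorem]\label{thm:main}
Let $X\subset\B^N$ be a closed lci subspace of pure dimension $d$, and let $\varepsilon>0$. There is a closed subspace $Z\subset\B^N_\flat$ of pure dimension $d$ such that $\pi(Z(C^\flat))$ and $X(C)$ are at Hausdorff distance at most $\varepsilon$.
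\end{thm}

\begin{proof}
Choose $W$ and its embedding by Prop.~\ref{prop:cover} and Prop.~\ref{prop:equations}. Shrink $\varepsilon$ to a radius smaller than $|\eta|$, and let $Z=s(Z')$, with $Z'$ as in Construction~\ref{const:Z}. By Prop.~\ref{prop:Zfinite}, $Z$ is a closed analytic subspace of pure dimension $d$.

The projection $s$ commutes with $\pi$, does not increase distances, and maps $W$ onto $X$. Hence every point of $\pi(Z(C^\flat))$ is within $\varepsilon$ of $X(C)$, by Lemma~\ref{lem:tube}. The converse is Prop.~\ref{prop:dense}.
\end{proof}

\begin{rmk}
The theorem implies the usual formulation with neighbourhoods. Any neighbourhood $U$ of $X$ contains a domain $\{|b_l|\le\varepsilon\}$, where the $b_l\in\OO_C\langle s\rangle$ define $X$. The preimage of this domain is a Weierstrass domain containing all the classical points of $Z$. So $Z\subset\pi^{-1}(U)$.
\end{rmk}

\section{The transfer for a smooth subvariety}\label{sec:smooth}

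In this section $X$ is smooth, and we choose $W$ smooth. We first make two refinements of Construction~\ref{const:Z}.

\begin{lem}\label{lem:smooth}
The $g_i$ can be chosen so that $Z'$ is smooth.
\end{lem}

\begin{proof}
The space $T'$ is open in the analytification of the smooth variety of tuples $(s,t,M_1,\dots,M_r)$ with all $M_j$ of rank one, formed in the variables $v^{1/q}$. Let $V_i$ be the space of polynomials in $v^{1/q}$ that are homogeneous of degree $e_{j(i)}$ and have total degree below a large bound. It contains $g_i$. It also contains sections that generate the line bundle of $g_i$, together with their products with all the $u_l^{1/q}$. So $V_i$ defines an immersion into projective space.

By Bertini's theorem, the tuples with smooth zero scheme contain a dense Zariski open subset of $\prod_iV_i$. This subset has points arbitrarily close to $(g_i)$, and such points still satisfy \eqref{eq:approx}.
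\end{proof}

Let $\mathcal{N}\to W$ be the total space of the normal bundle $\bigoplus_iL_{j(i)}$. Give it the norm $\|n\|=\max_{i,\beta}|y_{j(i)\beta}n_i|$. On a finite affinoid cover of $W$, this is the maximum norm in a trivialization.

\begin{lem}\label{lem:tubular}
For small $\delta_0$, there are a retraction $\rho\colon T_{\delta_0}\to W$ and isomorphisms $\LL_j\simeq\rho^*L_j$, such that
\[
(\rho,f_1,\dots,f_c)\colon T_{\delta_0}\to\mathcal{N}
\]
identifies a neighbourhood $D$ of $W$ with a disc bundle $\{\|n\|\le\delta_1\}$.
\end{lem}

\begin{proof}
Embed $W$ in $\B^n$ by the coordinates, and choose a complement to its tangent bundle in $\OO_W^n$. The map $(w,e)\mapsto w+e$, from a small disc bundle in this complement to $\B^n$, is \'etale. By Prop.~\ref{prop:sections}, its zero section extends over a neighbourhood of $W$. Projecting to $W$ gives $\rho$.

By projectivity, the identity of $L_j$ lifts to a map $\rho^*L_j\to\LL_j$, which is an isomorphism near $W$. The map $(\rho,f)$ is the identity on $W$, and it is \'etale along $W$ by Prop.~\ref{prop:equations}(2). A second application of Prop.~\ref{prop:sections} gives $D$.
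\end{proof}

\begin{thm}[The motivic transfer]\label{thm:transfer}
Let $X\subset\B^N$ be a smooth closed subspace of pure dimension $d$, and let $\varepsilon>0$. In the proof of Thm.~\ref{thm:main}, one can choose $Z'$ smooth, with a morphism of arc-sheaves $\gamma\colon Z'\to X$ such that:
\begin{enumerate}
\item $\|\gamma(z)-\pi(s(z))\|\le\varepsilon$ for all $z\in Z'(C^\flat)$;
\item $\one_X\to\gamma_*\one_{Z'}$ has a retraction in $\DM(X)$.
\end{enumerate}
In particular, $h(X)$ is a direct summand of $h(Z')$.
\end{thm}

\begin{proof}
Fix the data of Lemma~\ref{lem:tubular}, and let $\partial\subset D$ be the sphere bundle $\{\|n\|=\delta_1\}$. Take $\delta\le\delta_0$ so small that $T_\delta$ lies in $D$, misses $\partial$, and satisfies $\|s\circ\rho-s\|\le\varepsilon$. Construct $Z'$ for this $\delta$, and make it smooth by Lemma~\ref{lem:smooth}.

Let $A_e$ be the affinoid over $C$ built from the variables $v^{1/p^e}$. The perfectoid space $\varprojlim A_e$ tilts to the perfection of $A'$. So $A'=\varprojlim A_e$ as arc-sheaves over $C$, and $\pi$ is the projection to $A$. Put
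\[
\gamma_W=\rho\circ\pi\colon Z'\to W,\qquad \gamma=\nu\circ\gamma_W .
\]
Part (1) holds by the choice of $\delta$. We prove (2) in three steps. Write $D'=\pi^{-1}(D)$ and $\partial'=\pi^{-1}(\partial)$, and let $\Theta=h_W(\mathcal{N},\mathcal{N}\setminus W)$.

\emph{Step 1: the original equations.}
By (M1) and (M4), $\Theta$ is invertible and restricts isomorphically to $h_W(D,\partial)$. The affinoid $A$ is the quotient of $A_e$ by the group that multiplies the variables by $p^e$th roots of unity. By Lemma~\ref{lem:average}, $\one_A\to\pi_*\one$ has a retraction. Restricting it to $D$ and $\partial$ and pushing forward to $W$ shows that
\begin{equation}\label{eq:split}
\Theta\simeq h_W(D,\partial)\to h_W(D',\partial')
\end{equation}
has a retraction.

\emph{Step 2: the homotopy.}
Each $g_i^\sharp$ is homogeneous of degree $e_{j(i)}$, so it is a section of $\pi^*\LL_{j(i)}$ on $D'$. For $\tau\in\B^1$, define a morphism over $W$ by
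\[
\Phi_\tau\colon D'\to\mathcal{N},\qquad
\Phi_\tau=\bigl(\rho\circ\pi,\ (f_i+\tau(g_i^\sharp-f_i))_i\bigr).
\]
Recall from Lemma~\ref{lem:approx} that \eqref{eq:H} holds at all geometric points. At a geometric point of $\partial'$, some $h_{i\beta}$ has absolute value greater than $\delta$. There $|g_i^\sharp/f_i-1|\le|p|$, so the $i$th component of $\Phi_\tau$ is non-zero. Thus $\Phi_\tau$ is a homotopy of maps of pairs
\[
(D',\partial')\to(\mathcal{N},\mathcal{N}\setminus W).
\]
The map \eqref{eq:split} is induced by $\Phi_0$. By (M1), it is also induced by $\Phi_1$.

\emph{Step 3: the tilted equations.}
By \eqref{eq:H}, a common zero of the $g_i$ in $D'$ maps into $A_\delta\cap T_{\delta_0}=T_\delta$. Hence the preimage of the zero section under $\Phi_1$ is exactly $Z'$. Let $\iota\colon Z'\to D'$ be the inclusion. By Step~2 and (M2), the map \eqref{eq:split} factors through
\[
h_W(D',D'\setminus Z')=\gamma_{W*}\iota^!\one .
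\]
By adjunction, every map from $\Theta$ to this object factors through the unit
\[
\Theta\to\gamma_{W*}\gamma_W^*\Theta\simeq\Theta\otimes\gamma_{W*}\one .
\]
This unit has a retraction, by Step~1. Since $\Theta$ is invertible, so does $\one_W\to\gamma_{W*}\one$.

It remains to split $\one_X\to\nu_*\one_W$, and for this we may assume that $X$ is connected. Let $Y$ be the normalization of $X$ in a Galois closure of the function field of a component of $W$. Then $Y\to X$ factors through $W$, and $X$ is the quotient of $Y$ by the Galois group, since $X$ is normal. Lemma~\ref{lem:average}, applied to the constant tower, gives the retraction. This proves (2). Pushing forward to the base field gives the last assertion.
\end{proof}

\end{document}
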